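# Optimal Sample Complexity of Bounded Contracts and Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\Theta((m+\log(1/\delta))/\epsilon^2)$ sampled agent types are necessary and sufficient to learn an $\epsilon$-optimal bounded contract over $m$ outcomes with confidence $1-\delta$, for any number of actions. Uniform convergence fails for this class, and no approximating class has small enough pseudo-dimension to give the bound. The same method learns menus of unrestricted size. For fixed $m\ge4$ and constant confidence, their sample complexity is $\Theta(\epsilon^{-(m-1)})$. We also determine, up to constant factors, the tradeoff between pseudo-dimension and representation error, the pseudo-dimension of menus, and the full-information minimax regret.

## 1. Model and results

We use the model of Dütting, Feldman, Ponitka and Soumalias [1]. There are $m\ge2$ outcomes $0,\dots,m-1$ with known rewards $r\in[0,1]^m$. We assume $r_0=0$ and $r_1=1$, which is needed only for the lower bounds. Let $X$ be the simplex of outcome distributions, with vertices $e_0,\dots,e_{m-1}$.

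A *type* $\theta$ consists of $n\ge2$ actions $(f_i,c_i)\in X\times\mathbb R_{\ge0}$, one of which has cost zero. Actions may be repeated, so types with fewer actions are included.

A *bounded contract* is a vector $t\in[0,1]^m$. A *menu* $M$ is a nonempty compact set of bounded contracts. The agent chooses $t\in M$ and $i$ to maximize $\langle t,f_i\rangle-c_i$, breaking ties in the principal's favor. The principal receives $u_\theta(M)=\langle r-t,f_i\rangle$. Let $\mathcal M_K$ be the class of menus with at most $K$ contracts, and $\mathcal M_\infty$ the class of all menus. Thus $\mathcal M_1$ is the class of bounded contracts.

For a type distribution $P$ and a class $\mathcal M$, put $U(M)=\mathbb E_{\theta\sim P}u_\theta(M)$ and $\mathrm{OPT}=\sup_{\mathcal M}U$.

- The *sample complexity* $N(\mathcal M,\epsilon,\delta)$ is the least number of i.i.d. types from which some learner, for every $P$, outputs $M\in\mathcal M$ with $U(M)\ge\mathrm{OPT}-\epsilon$ with probability at least $1-\delta$.
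- A subclass $\mathcal C\subseteq\mathcal M$ is an *$\epsilon$-approximation* if $\sup_{\mathcal C}U\ge\mathrm{OPT}-\epsilon$ for every $P$.
- The *pseudo-dimension* $\mathrm{Pdim}(\mathcal C)$ is the largest $d$ for which there are types $\theta_1,\dots,\theta_d$ and thresholds $\tau_1,\dots,\tau_d$ such that $(\mathbf 1[u_{\theta_i}(M)\ge\tau_i])_{i\le d}$ takes all $2^d$ values as $M$ ranges over $\mathcal C$.

### Previous results

To our knowledge, the best bounds for general $m$ are those of [1]. Write $\nu=\min\{n,1/\epsilon\}$.

- Bounded contracts can be learned from $O((m\log(m\nu)+\log(1/\delta))/\epsilon^2)$ samples. When $r_1=\dots=r_{m-1}=1$, they require $\Omega((m+\log(1/\delta))/\epsilon^2)$.
- Some $\epsilon$-approximation of $\mathcal M_1$ has pseudo-dimension $O(m\log(m\nu))$. The lower bound $\Omega(m\log\nu)$ is proved for $\epsilon<1/(24m^2)$, again with unit rewards.
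- $\mathrm{Pdim}(\mathcal M_K)=O(Km\log(Kmn))$, which gives sample complexity $O((Km\log(Kmn)+\log(1/\delta))/\epsilon^2)$.
- With i.i.d. types revealed after each round, bounded contracts admit regret $O(\sqrt{mT\log T})$.

That paper asks for the tradeoff at larger $\epsilon$, whether its bound for $\mathcal M_K$ is tight, and whether menus of unbounded size have bounded pseudo-dimension.

Høgsgaard [2] subsequently proved the optimal bound $O(\log(1/\delta)/\epsilon^2)$ for *linear* contracts, by uniform convergence. This also settles bounded contracts for $m=2$, where linear contracts are optimal. The papers [3, 4] treat a different problem, in which only outcomes are observed.

### New results

Throughout, $\epsilon\le2^{-13}$ and $\delta\le1/4$. Implied constants are absolute unless subscripted. Every statement holds for every $n\ge2$ and every reward vector as above.

**Theorem 1 (sample complexity).** For all $m\ge2$,
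$$N(\mathcal M_1,\epsilon,\delta)=\Theta\!\left(\frac{m+\log(1/\delta)}{\epsilon^2}\right).$$
More generally, $N(\mathcal M_K,\epsilon,\delta)=O((Km+\log(1/\delta))/\epsilon^2)$ for every $K$, and this is tight for $K\le e^{m/24}$.

**Theorem 2 (unrestricted menus).** For $m\ge4$,
$$N(\mathcal M_\infty,\epsilon,\delta)=\Theta_m\!\left(\epsilon^{-(m-1)}+\epsilon^{-2}\log(1/\delta)\right).$$
For $m=2$ it is $\Theta(\epsilon^{-2}\log(1/\delta))$. For $m=3$ it is $\Omega(\epsilon^{-2}\log(1/\delta))$ and $O(\epsilon^{-2}(\log^3(1/\epsilon)+\log(1/\delta)))$.

**Theorem 3 (pseudo-dimension).**

(a) The least pseudo-dimension of an $\epsilon$-approximation of $\mathcal M_1$ is $\Theta(m\log\min\{n,1/\epsilon\})$. Also, $\mathrm{Pdim}(\mathcal M_1)=\Theta(m\log n)$.

(b) For $m\ge5$ and every $K$, $\mathrm{Pdim}(\mathcal M_K)=\Theta(Km\log(Kn))$. In particular, $\mathrm{Pdim}(\mathcal M_\infty)=\infty$.

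**Theorem 4 (regret).** Suppose an adversary chooses the types, and each is revealed after the principal commits to a menu. For $T\ge Km$, a randomized algorithm has expected regret $O(\sqrt{KmT})$ against $\mathcal M_K$. This is tight for $K\le e^{m/24}$, even with i.i.d. types.

Theorem 3(a) shows that the pseudo-dimension approach of [1] cannot give Theorem 1. The next result shows that the uniform convergence theorem of [2] does not extend to bounded contracts.

**Proposition 5.** For $m\ge3$ there is a type distribution such that, on every sample of size at most $(m-2)\lfloor\log_2n\rfloor/2$, some bounded contract has empirical utility at least $3/16$ above its true utility.

Our results are statistical: the learners search nets of exponential size. We leave open the logarithmic gap at $m=3$ in Theorem 2, and the exact sample complexity for $K>e^{m/24}$.

### Method and credit

We maximize a difference quotient of the *agent's* utility. The key fact, Lemma 8, is that two near-optimal menus at distance $b$ have quotients at $L^2$ distance about $\sqrt b$. This holds however small the step in the quotient is.

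Mixing a contract with $r$ to repair incentives appears in [3, 5], and is the analogue of price discounting in auctions (see [6]). Chaining and localization are standard (see [7]). Section 4 and the lower bound in Theorem 3(a) build on constructions of [1]. The dyadic tests in Section 5 are inspired by monotonicity testing [8]. Theorem 4 adapts the "good expert" chaining of Han et al. [9]. Proposition 5 is related to the failure of uniform laws for subdifferentials [10].

## 2. A smoothed utility

For a menu $M$, define its payment and profit functions on $X$ by
$$h_M(f)=\max_{t\in M}\langle t,f\rangle,\qquad g_M(f)=\langle r,f\rangle-h_M(f)\in[-1,1].$$
Put $w_i=\langle r,f_i\rangle-c_i$. Under a menu with profit function $g$, the agent's utility is
$$V_\theta(g)=\max_i\,(w_i-g(f_i)),$$
and the principal receives $g(f_i)$ for the chosen maximizer $i$. We may therefore write $u_\theta(g)$ and $U(g)$. Let $\|\cdot\|$ denote the supremum norm.

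For $\lambda\in[0,1]$, the menu $(1-\lambda)M+\lambda r$ has profit function $(1-\lambda)g_M$. So the profit functions of $\mathcal M_K$, and those of $\mathcal M_\infty$, are closed under multiplication by scalars in $[0,1]$. For $\lambda\in(0,1]$ define
$$S_\lambda(g)=\frac{V_\theta((1-\lambda)g)-V_\theta(g)}{\lambda},$$
suppressing $\theta$ from the notation.

**Lemma 6.** For every type:

(a) $u(g)\le S_\lambda(g)\le u((1-\lambda)g)+\lambda$, and $|S_\lambda(g)|\le1$.

(b) $S_\lambda(g)$ is nondecreasing in $\lambda$.

(c) $|S_\lambda(g)-S_\lambda(g')|\le2\|g-g'\|/\lambda$.

*Proof.* Let $i$ and $j$ be the actions chosen under $g$ and $(1-\lambda)g$, respectively. Evaluating each action under the other menu gives $g(f_i)\le S_\lambda(g)\le g(f_j)$. Since $g(f_j)=u((1-\lambda)g)+\lambda g(f_j)$, part (a) follows. Part (b) holds because $\lambda\mapsto V((1-\lambda)g)$ is convex. Part (c) holds because $V$ is 1-Lipschitz. ∎

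Combining (a) and (c) gives
$$u(g')\le u((1-\lambda)g)+\lambda+2\|g-g'\|/\lambda.\tag{1}$$

## 3. A general upper bound

Let $\mathcal G$ be a class of profit functions closed under multiplication by scalars in $[0,1]$. Let $\Pi(b)$ be the largest size of a subset of $\mathcal G$ with pairwise distances greater than $b$. Every subset of $\mathcal G$ contains a $b$-net of itself of size at most $\Pi(b)$.

Fix $\eta=2^{-J}$ with $J\ge1$, and put
$$H_k=\log(2\Pi(4^{-k})),\qquad \ell_k=1+\min\{k,J-k\},\qquad \Gamma=\sum_{k=0}^J2^{-k}\sqrt{\ell_kH_k}.$$
Write $F_g=S_\eta(g)$, viewed as a function of the type. Let $PF_g$ be its mean and $P_NF_g$ its empirical mean on $N$ samples.

**The learner.** Choose $\hat g$ to maximize $P_NF_g$ over a fixed finite $\eta^2$-net of $\mathcal G$. Output $(1-\eta)\hat g$.

**Theorem 7.** There is an absolute constant $C$ such that, if $N\ge(\Gamma^2+\log(2/\delta))/\eta^2$, then $U((1-\eta)\hat g)\ge\mathrm{OPT}-C\eta$ with probability at least $1-\delta$.

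Define $\mathcal E(g)=\mathrm{OPT}-PF_g$. For $\rho\ge\eta$, let $\mathcal G_\rho=\{g\in\mathcal G:\mathcal E(g)\le\rho\}$. Since $F_g\ge u(g)$, there exists $g^*\in\mathcal G_\eta$.

**Lemma 8.** Let $g,g'\in\mathcal G_\rho$ satisfy $\|g-g'\|\le b=4^{-k}$, where $0\le k\le J$. Then
$$P(F_g-F_{g'})^2\le64\,(\rho/\eta)\,b\,\ell_k.$$

*Proof.* Let $Z=|F_g-F_{g'}|$. By Lemma 6, $Z\le B:=\min\{2,2b/\eta\}$.

For $z\in[4\sqrt b,B]$, set $\lambda=4b/z$, which lies in $[\eta,1]$. Parts (b) and (c) of Lemma 6 give
$$F_{g'}\le S_\lambda(g')\le S_\lambda(g)+z/2.$$
So $F_{g'}-F_g>z$ implies $S_\lambda(g)-F_g>z/2$.

The variable $S_\lambda(g)-F_g$ is nonnegative by (b). By (a) and the fact that $(1-\lambda)g\in\mathcal G$, its mean is at most
$$(\mathrm{OPT}+\lambda)-(\mathrm{OPT}-\rho)=\lambda+\rho\le2\lambda\rho/\eta.$$
Apply Markov's inequality, and then repeat with $g$ and $g'$ exchanged. This gives
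$$\Pr(Z>z)\le\frac{32\,b\rho}{\eta z^2}.$$
Hence
$$PZ^2=\int_0^B2z\Pr(Z>z)\,dz\le16b+\frac{64b\rho}{\eta}\log^+\frac{B}{4\sqrt b}.$$
Finally, $B/\sqrt b=2\min\{2^k,2^{J-k}\}$, so the logarithm is at most $\ell_k-1$. ∎

*Proof of Theorem 7.* We use the maximal form of Bernstein's inequality [11, Lemma 19.33]. If $\Phi$ is finite and every $\phi\in\Phi$ satisfies $|\phi|\le B$ and $P\phi^2\le\sigma^2$, then
$$\mathbb E\max_{\phi\in\Phi}|(P_N-P)\phi|=O\!\left(\sigma\sqrt{\frac{\log(2|\Phi|)}N}+\frac{B\log(2|\Phi|)}N\right).\tag{2}$$

*Chaining.* Let $W_\rho=\sup_{g\in\mathcal G_\rho}|(P_N-P)F_g|$. For $0\le k\le J$, take a $4^{-k}$-net $T_k\subseteq\mathcal G_\rho$ of size at most $\Pi(4^{-k})$. Given $g\in\mathcal G_\rho$, let $g_J$ be its nearest point in $T_J$. Recursively, let $g_{k-1}$ be the nearest point to $g_k$ in $T_{k-1}$, with ties broken by a fixed rule. Then
$$F_g=F_{g_0}+\sum_{k=1}^J(F_{g_k}-F_{g_{k-1}})+(F_g-F_{g_J}).$$

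The last term is at most $2\eta$ in absolute value. The $k$th increment ranges over at most $|T_k|$ functions. Each is bounded by $8\cdot4^{-k}/\eta$. By Lemma 8 and $\ell_{k-1}\le2\ell_k$, each has second moment at most $512(\rho/\eta)4^{-k}\ell_k$. The functions $F_{g_0}$ satisfy the same bounds with $k=0$.

Sum (2) over $k$, using $\sum_k4^{-k}H_k\le\Gamma^2\le N\eta^2$. We obtain
$$\mathbb EW_\rho\le4\eta+O\!\left(\sqrt{\frac\rho\eta}\,\frac{\Gamma}{\sqrt N}+\frac{\Gamma^2}{\eta N}\right)\le C_1\sqrt{\rho\eta}$$
for an absolute constant $C_1\ge1$.

*Localization.* Put $\rho_j=2^j\cdot256C_1^2\eta$, so that $\mathbb EW_{\rho_j}\le\rho_j/16$. Changing one sample changes $W_{\rho_j}$ by at most $2/N$. For $j\ge1$, McDiarmid's inequality gives
$$\Pr(W_{\rho_j}>\rho_j/8)\le e^{-N\rho_j^2/512}\le(\delta/2)^j.$$
So with probability at least $1-\delta$, we have $W_{\rho_j}\le\rho_j/8$ for all $j\ge1$. Assume this event.

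By Lemma 6(c), $P_NF_{\hat g}\ge P_NF_{g^*}-2\eta$. If $\rho_{j-1}<\mathcal E(\hat g)\le\rho_j$ for some $j\ge1$, then
$$\rho_j/2<\mathcal E(\hat g)\le\mathcal E(g^*)+2\eta+2W_{\rho_j}\le3\eta+\rho_j/4,$$
which is impossible. Thus $\mathcal E(\hat g)\le\rho_0$. Lemma 6(a) now gives $U((1-\eta)\hat g)\ge\mathrm{OPT}-\rho_0-\eta$. ∎

In both applications below, $\eta$ is the largest power of $1/2$ with $C\eta\le\epsilon$.

**Upper bound in Theorem 1.** Parametrize $\mathcal M_K$ by $[0,1]^{Km}$. Two menus in a common cube of side $b$ have profit functions at distance at most $b$. Therefore $\Pi(4^{-k})\le4^{kKm}$, and
$$\Gamma\le\sqrt{2Km}\sum_{k\ge0}2^{-k}(k+1)=O(\sqrt{Km}).$$
Apply Theorem 7. ∎

**Upper bounds in Theorem 2.** The function $h_M$ depends only on the convex hull of $M$. Moreover, $\|h_M-h_{M'}\|$ is at most the Hausdorff distance between the two hulls.

Bronshtein's theorem [12] states that the compact convex subsets of $[0,1]^m$ have a Hausdorff $b$-net of log-cardinality $O_m(b^{-(m-1)/2})$. Hence $H_k=O_m(2^{k(m-1)})$, and
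$$\Gamma=O_m\Big(\sum_{k=0}^J2^{k(m-3)/2}\sqrt{\ell_k}\Big).$$
This is $O(1)$ for $m=2$ and $O(J^{3/2})$ for $m=3$. For $m\ge4$, the bound $\ell_k\le1+J-k$ gives $\Gamma^2=O_m(\eta^{-(m-3)})$. Apply Theorem 7. ∎

## 4. The lower bound in Theorem 1

We use two elementary facts, which follow from Hoeffding's and Markov's inequalities respectively.

- **(F1)** A Hamming ball of radius $q/4$ in $\{0,1\}^q$ has at most $e^{-q/8}2^q$ points.
- **(F2)** If $W\in[0,1]$ and $\mathbb EW\ge0.45$, then $\Pr(W>1/5)\ge5/16>1/4$.

**Lemma 9.** Let $K\le e^{m/24}$. There are $D$ points $x_1,\dots,x_D\in X$, with $\Omega(Km)\le D\le Km$, that have the following properties. Each satisfies $v_i:=\langle r,x_i\rangle\ge1/2$. For every $p\in[1/4,5/16]^D$, some $M\in\mathcal M_K$ has $h_M(e_0)=0$ and $h_M(x_i)=p_i$ for all $i$.

*Proof.* If $m\le4$, then $K=1$, and we take $D=1$ and $x_1=e_1$.

Otherwise let $q=\lfloor(m-2)/3\rfloor\ge m/7$. By (F1), greedy selection gives at least $e^{q/8}\ge K/2$ words in $\{0,1\}^q$ at pairwise distance greater than $q/4$. Keep $K'$ of them, where $K/2\le K'\le K$.

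Among the outcomes $2,\dots,m-1$, reserve $q$ disjoint pairs and a further set $O$ of $q$ outcomes. Word $k$ selects one outcome from each pair, giving a set $A_k$. For $k\ne k'$ we have $|A_k\cap A_{k'}|\le3q/4$. For $k\le K'$ and $o\in O$, define
$$x_{k,o}=\tfrac12e_1+\tfrac14\mathrm{Unif}(A_k)+\tfrac14e_o.$$

Let contract $k$ pay $1$ on $A_k$, pay $4p_{k,o}-1\in[0,1/4]$ on each $o\in O$, and pay zero elsewhere. Its expected payment at $x_{k,o}$ is $p_{k,o}$. Every other contract pays at most $3/16+1/16\le p_{k,o}$ there. Take $D=K'q$. ∎

Let $\theta(i,c)$ be the type with actions $(e_0,0)$ and $(x_i,c)$. Put
$$\pi_i=\frac{v_i-5/16}{v_i-1/4}\in\Big[\frac34,\frac{11}{12}\Big].$$
For $\gamma\le1/24$ and $z\in\{\pm1\}^D$, define $P_z$ as follows. Draw $i$ uniformly. Output $\theta(i,1/4)$ with probability $\pi_i+z_i\gamma$, and $\theta(i,5/16)$ otherwise.

Fix any menu $M$ and condition on $i$. If $h_M(x_i)\ge5/16$, the expected utility is at most $v_i-5/16$. Otherwise it is at most
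$$(\pi_i+z_i\gamma)(v_i-1/4)=v_i-5/16+z_i\gamma(v_i-1/4).$$
By Lemma 9, one menu attains the larger of these two bounds for all $i$ simultaneously.

Set $\hat z_i=+1$ if $h_M(x_i)<5/16$, and $\hat z_i=-1$ otherwise. Let $W$ be the fraction of indices with $\hat z_i\ne z_i$. Then
$$\mathrm{OPT}-U(M)\ge\gamma W/4.\tag{3}$$

Suppose $z$ and $z'$ differ in one coordinate. The inequality $\mathrm{KL}(\mathrm{Ber}(a)\|\mathrm{Ber}(a'))\le(a-a')^2/(a'(1-a'))$ gives $\mathrm{KL}(P_z\|P_{z'})\le104\gamma^2/D$. If $N\le D/(5200\gamma^2)$, Pinsker's inequality bounds the total variation distance between $P_z^N$ and $P_{z'}^N$ by $0.1$. For uniformly random $z$, every learner then has $\mathbb EW\ge0.45$.

Take $\gamma=20\epsilon$. By (3) and (F2), $\Omega(D/\epsilon^2)$ samples are necessary.

Now run the construction with $x_1$ alone. A successful learner must identify $z_1$, so the Bretagnolle–Huber inequality gives $\delta\ge\frac14e^{-104N\gamma^2}$. The two bounds together prove Theorem 1. ∎

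Inequality (3) holds for every menu. So this argument also proves $N(\mathcal M_\infty,\epsilon,\delta)=\Omega(\epsilon^{-2}\log(1/\delta))$.

## 5. The lower bound in Theorem 2

Let $m\ge3$, and let $L\ge2$ be a power of two. We hide $L^{m-1}$ bits in payment perturbations of order $L^{-2}$. We then show that not knowing the bits costs order $L^{-1}$. Set
$$\kappa=1/512,\qquad b=\kappa/(32mL)^2.$$

### The hidden menu

For $a\in\{0,\dots,L-1\}^{\{2,\dots,m-1\}}$ and $\tau\in\{0,\frac12,1,\dots,L\}$, define a *grid point* $x_{a,\tau}\in X$ as follows. Its coordinate $1$ is $3/4+\tau/(8L)$. Its coordinate $j\ge2$ is $a_j/(32mL)$. The remaining mass is on outcome $0$.

The points with a common $a$ form a *line*. Distinct grid points satisfy $\kappa\|x-x'\|_2^2\ge b$.

Give a bit $z_x\in\{0,1\}$ to each of the $D=L^{m-1}$ grid points with noninteger $\tau$. Set $z_x=0$ at the other grid points. The menu $M_z$ contains the contract $32\kappa e_2$ and, for each grid point $x$, the contract $t^x$ given by
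$$t^x_j=\kappa(2+2x_j-\|x\|_2^2)+bz_x\in[\kappa,4\kappa].$$
Write $h_z$ and $g_z$ for its payment and profit functions. We have
$$\langle t^x,f\rangle=\kappa(2+\|f\|_2^2-\|f-x\|_2^2)+bz_x,$$
and the contract $32\kappa e_2$ pays at most $\kappa$ at any grid point. Hence, at every grid point,
$$h_z(x)=\kappa(2+\|x\|_2^2)+bz_x.$$
It follows that for $\tau<\tau'$,
$$g_z(x_{a,\tau'})-g_z(x_{a,\tau})\ge(1-2\kappa)\frac{\tau'-\tau}{8L}-b\ge\frac{\tau'-\tau}{16L}.\tag{4}$$

We also use the points $y=(2e_0+e_1+e_2)/4$ and $y'=(y+e_0)/2$. They satisfy $h_z(y)=8\kappa$ and $h_z(y')=4\kappa$. For every grid point $x$,
$$g_z(y)-g_z(y')\ge1/16,\qquad g_z(x)-g_z(y)\ge1/16.\tag{5}$$

### Tests

Take two of these points $p,q$, possibly equal, with $g_z(p)\le g_z(q)$. Let $\theta[p,q]$ be the type whose two actions have distributions $p$ and $q$ and costs $h_z(p)-\mu$ and $h_z(q)-\mu$, where $\mu=\min\{h_z(p),h_z(q)\}$. Under $M_z$ this agent is indifferent, so the principal earns $g_z(q)$.

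Fix any menu $M$ and put $s=h_M-h_z$. At all the points above, $s\ge-8\kappa$. Under $M$ the agent takes the action with the larger value of $s$, and takes $q$ on a tie. So the *loss* $u(M_z)-u(M)$ on $\theta[p,q]$ equals
$$\max\{s(p),s(q)\}+(g_z(q)-g_z(p))\,\mathbf 1[s(p)>s(q)].\tag{6}$$

For grid points $p,q$, the *test* $(p,q)$ is the uniform mixture of $\theta[p,q]$, $\theta[y,q]$ and $\theta[y',y]$.

**Lemma 10.** The expected loss on the test $(p,q)$ is at least
$$\tfrac13\Big(|s(q)|+(g_z(q)-g_z(p))\,\mathbf 1[s(p)>s(q)]\Big).$$

*Proof.* By (6), it suffices to show that the losses on the last two types sum to at least $|s(q)|-s(q)$.

Suppose first that $s(y')\le s(y)\le s(q)$. Payments are nonnegative, so $h_M(y')\ge h_M(y)/2$, and hence $s(y')\ge s(y)/2$. This forces $0\le s(y)\le s(q)$. Both losses are then nonnegative, as required.

Otherwise, (5) and (6) show that the two losses sum to at least $1/16-16\kappa=16\kappa\ge|s(q)|-s(q)$. ∎

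### The distribution

To sample from $P_z$, choose a line uniformly and write its points as $x_\tau$. Choose one of the following three groups uniformly, then a test uniformly from that group, and then a type from that test.

1. The two tests $(x_0,x_0)$ and $(x_L,x_L)$.
2. The $2L-1$ tests $(x_i,x_j)$, where $[i,j]$ is a dyadic subinterval of $[0,L]$ of length at least one.
3. The $2L$ half-step tests $(x_\tau,x_{\tau+1/2})$.

Fix a line and write $s_\tau=s(x_\tau)$. Call an interval $[\tau,\tau']$ *inverted* if $s_\tau>s_{\tau'}$. Let $I$ be the total length of the inverted intervals in group 2, and let $Y$ be the number of inverted half-steps. By Lemma 10 and (4), the expected loss $\Lambda$ on this line satisfies
$$18\Lambda\ge|s_0|+|s_L|+\frac{I}{16L^2}+\frac{Y}{32L^2}.\tag{7}$$

Let $\sigma$ be the number of $i\in\{1,\dots,L\}$ with $s_i-s_{i-1}\ge b$. We claim that
$$b\sigma\le(s_L-s_0)^++2bI.\tag{8}$$
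We prove the corresponding inequality on each dyadic interval by induction, counting only subintervals of that interval in $\sigma$ and $I$.

- For length one it is immediate.
- If one of the two halves is inverted, then $2I$ is at least the length of the interval, which is at least $\sigma$.
- If neither half is inverted, both increments are nonnegative, and we add the inequalities for the two halves.

This proves (8). Since $b\le1/(32L^2)$, inequalities (7) and (8) give $18\Lambda\ge b(\sigma+Y)$.

Call a unit interval $[i-1,i]$ *costly* if $s_i-s_{i-1}\ge b$ or one of its half-steps is inverted. Let $W$ be the fraction of costly intervals among the $D$ unit intervals of all lines. Averaging over lines gives
$$\mathrm{OPT}-U(M)\ge U(M_z)-U(M)\ge bLW/18.\tag{9}$$

### Unseen bits are costly

Draw $z$ uniformly, and give a learner $N\le D/10$ samples. The random choices made in sampling are independent of $z$. Each sampled type depends on at most one bit, namely that of the noninteger point in its test.

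Condition on these choices, on the bits they involve, and on the learner's randomness. The output $M$ is now fixed, and at least $0.9D$ bits are still uniform.

Consider such a bit, at the midpoint of $[i-1,i]$. The values $s_{i-1}$ and $s_i$ are fixed, while $s_{i-1/2}$ is uniform on two values that differ by $b$. If $s_i-s_{i-1}<b$, at least one of the two violates $s_{i-1}\le s_{i-1/2}\le s_i$. So the interval is costly with probability at least $1/2$.

Hence $\mathbb EW\ge0.45$. By (9) and (F2), the learner's error exceeds $bL/90=\Theta(1/(m^2L))$ with probability greater than $1/4$.

Take the largest $L$ with $bL/90\ge\epsilon$. Then more than $L^{m-1}/10=\Omega_m(\epsilon^{-(m-1)})$ samples are necessary. If no such $L$ exists, then $\epsilon=\Omega_m(1)$ and the bound follows from Section 4. This completes the proof of Theorem 2. ∎

## 6. Pseudo-dimension and uniform convergence

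### Upper bounds in Theorem 3

Suppose $\mathcal M_K$ shatters $d\ge p:=Km$ types. The label of each type is determined by the signs of at most $(Kn)^2$ affine functions of the $p$ payments. These functions compare the agent's utilities for two contract–action pairs, or compare the principal's utility for one pair with the threshold.

By Warren's bound in the form given in [13], $s\ge p$ affine functions on $\mathbb R^p$ have at most $(8es/p)^p$ sign vectors in $\{-,0,+\}^s$. Thus
$$2^{d/p}\le8e\,(d/p)(Kn)^2,$$
which gives $d=O(Km\log(Kn))$.

Next let $\lambda=\epsilon/3$. Take a $\lambda^2$-net of the profit functions of $\mathcal M_1$ with at most $\lceil\lambda^{-2}\rceil^m$ members, and multiply each member by $1-\lambda$. By (1), the result is an $\epsilon$-approximation. Its pseudo-dimension is at most the base-two logarithm of its size, which is $O(m\log(1/\epsilon))$. ∎

### Lower bound in Theorem 3(a)

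Let $\mathcal C$ be an $\epsilon$-approximation of $\mathcal M_1$. Let $Q=2^\ell\ge2$ be the largest power of two not exceeding $\min\{n,2^{-12}/\epsilon\}$. Then $\ell=\Omega(\log\min\{n,1/\epsilon\})$. Put
$$\beta=\frac1{512Q}\ge8\epsilon,\qquad a_s=\frac14+\frac{s}{16Q}\quad(0\le s<Q).$$
Take $x_1,\dots,x_D$ from Lemma 9 with $K=1$. For a contract $t$, write $p_i=\langle t,x_i\rangle-t_0$.

*Step 1: $\mathcal C$ matches every price vector on most coordinates.* Fix $(s_1,\dots,s_D)\in\{0,\dots,Q-1\}^D$, and consider the uniform distribution on the types $\theta(i,a_{s_i})$. By Lemma 9, one contract earns $v_i-a_{s_i}$ from the $i$th type for every $i$.

Consider the shortfall of any contract $t$ relative to this amount. If the agent chooses $e_0$, the shortfall is at least $3/16$. Otherwise $p_i\ge a_{s_i}$, and the shortfall is $p_i-a_{s_i}+t_0\ge0$.

Some $t\in\mathcal C$ has average shortfall at most $\beta/4$. By Markov's inequality, at least $3D/4$ indices $i$ then satisfy
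$$a_{s_i}\le p_i\le a_{s_i}+\beta-t_0.\tag{10}$$

*Step 2: fixed types read the bits of $s_i$.* Let $B_j$ be the set of $s<Q$ whose $j$th binary digit is $1$. For $i\le D$ and $j\le\ell$, define a type as follows. It has the action $(e_0,0)$, to which we assign weight $\mu=0$. For each $s\in B_j$, it has an action with distribution $\mu_sx_i+(1-\mu_s)e_0$, where
$$\mu_s=\frac1{8(v_i-a_s)}\le\frac23.$$
List the actions by increasing weight. The cost of action $s$ exceeds that of its predecessor by $a_s$ times the increase in weight. The type has $1+Q/2\le n$ actions.

Moving to action $s$ from its predecessor changes the agent's utility by $p_i-a_s$ times the increase in weight. An action of weight $\mu$ gives the principal $\mu(v_i-p_i)-t_0$. So under (10), the agent chooses the largest $s\in B_j$ with $s\le s_i$, or chooses $e_0$ if there is none.

If $s_i\in B_j$, the principal receives at least $1/8-\beta$. Otherwise she receives at most $\frac18(1-\frac1{16Q})=1/8-4\beta$. With threshold $1/8-\beta$, the label of this type is therefore the $j$th bit of $s_i$.

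*Step 3: counting.* By Steps 1 and 2, every vector in $\{0,1\}^{D\ell}$ is within Hamming distance $D\ell/4$ of a labeling that $\mathcal C$ realizes on these $D\ell$ types. By (F1), $\mathcal C$ realizes at least $e^{D\ell/8}$ labelings.

Let $d$ be the VC dimension of this set of labelings. The Sauer–Shelah lemma gives $(eD\ell/d)^d\ge e^{D\ell/8}$. Hence $\mathrm{Pdim}(\mathcal C)\ge d=\Omega(D\ell)=\Omega(m\ell)$.

Taking $\mathcal C=\mathcal M_1$ and $\epsilon$ small gives $\mathrm{Pdim}(\mathcal M_1)=\Omega(m\log n)$. ∎

### Proof of Proposition 5

Now let $\ell=\lfloor\log_2n\rfloor$, $Q=2^\ell$ and $a_s=\alpha s/Q$, where $0<\alpha\le1/8$. Define $B_j$ as above.

For each outcome $o\ge2$ and each $j\le\ell$, define a type $(o,j)$ with actions $s=0,\dots,Q-1$. Action $s$ costs $a_s^2/2$ and puts mass $a_s$ on outcome $o$. It puts the remaining mass on outcome $1$ if $s\in B_j$, and on outcome $0$ otherwise.

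Choose any integers $s(o)\in\{0,\dots,Q-1\}$, and take the contract with $t_0=t_1=0$ and $t_o=a_{s(o)}$. The agent's utility $t_oa_s-a_s^2/2$ is uniquely maximized at $s=s(o)$. The principal receives at least $3/4$ if $s(o)\in B_j$, and at most $1/8$ otherwise. So every high/low pattern on these $(m-2)\ell$ types is realized.

Let $P$ be uniform on these types. Given the sample, take the contract that is high exactly on the sampled types. Its empirical utility is at least $3/4$. At most half the types were sampled, so its true utility is at most $1/2+1/16$. ∎

### Lower bound in Theorem 3(b)

We first prove the bound $\Omega(Km\log n)$. Use the preceding types with $o\ge4$, and choose distinct distributions $y_1,\dots,y_K$ supported on $\{2,3\}$. Obtain type $(k,o,j)$ from type $(o,j)$ by averaging each action's distribution with $y_k$ and halving its cost.

Let contract $k$ pay zero on outcomes $0$ and $1$, pay $y_k/\|y_k\|_2$ on $\{2,3\}$, and pay $a_{s(k,o)}$ on each $o\ge4$. Cauchy–Schwarz is strict for distinct $y_k$. So for small enough $\alpha$, type $(k,o,j)$ chooses contract $k$ regardless of the integers $s(\cdot,\cdot)$.

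The principal's utility is then half its previous value plus a constant depending only on $k$. Hence $K(m-4)\ell=\Omega(Km\log n)$ types are shattered.

It remains to prove the bound $\Omega(Km\log K)$. Csikós, Mustafa and Kupavskii [14] show that, for $d\ge4$, unions of $K$ half-spaces in $\mathbb R^d$ shatter a set of $\Omega(dK\log K)$ points. Take $d=m-1$ and embed such a set affinely in $X$.

On this finite set, every half-space has the form $\{f:\langle t,f\rangle>1/2\}$ for some $t\in[0,1]^m$. The type with the single action $(f,0)$ has $u(M)<\langle r,f\rangle-1/2$ exactly when $f$ lies in the union of the half-spaces given by $M$. So these types are shattered. ∎

## 7. Proof of Theorem 4

Put $p=Km$ and $J=\lceil\frac12\log_2(T/p)\rceil$. Subdivide $[0,1]^p$ into a tree of cubes of depth $J$. The cubes at level $k$ have side $4^{-k}$, so each internal cube has $4^p$ children.

For a cube $v$ at level $k$, let $g_v$ be the profit function of its center. Put $\lambda=2^{-k}$ and $a_v=(1-\lambda)g_v$.

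Let $w$ be a proper descendant of $v$, with parameter $\lambda'\le\lambda/2$. Define $\mu$ by $(1-\mu)(1-\lambda')=1-\lambda$, so that $\mu\in[\lambda/2,\lambda]$. Apply (1) with parameter $\mu$ to $g'=a_w$ and $g=(1-\lambda')g_v$. Since $\|g_v-g_w\|\le\lambda^2$, every type satisfies
$$u(a_w)\le u(a_v)+5\lambda.\tag{11}$$

We use the following guarantee for Hedge [15]. Suppose there are $E$ experts with losses in $[0,1]$, and the best expert's total loss is at most a known bound $\tilde L$. Then the regret is at most $\sqrt{2\tilde L\log E}+\log E$.

Each leaf $v$ plays $a_v$. Each internal cube $v$ runs Hedge over $a_v$ and the mixed strategies of its children. An expert with expected utility $y$ on the current type receives loss
$$\frac{u(a_v)+5\lambda-y}{7},$$
which lies in $[0,1]$ by (11). The expert $a_v$ has total loss at most $\lambda T$. So $v$ has regret $O(\sqrt{2^{-k}pT}+p)$ against each of its children.

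The principal plays the root's mixed strategy. Fix a comparator menu, and sum the regrets along the path to a leaf containing it. By (1), that leaf loses at most $3\cdot2^{-J}$ per round against the comparator. The total regret is
$$O\Big(\sum_{k<J}\sqrt{2^{-k}pT}+pJ+2^{-J}T\Big)=O(\sqrt{pT}).$$
The mixed strategies depend only on past types, and the bound holds for every type sequence. It therefore also holds against an adaptive adversary.

For the lower bound, use the distributions of Section 4 with $\gamma=\sqrt{D/(5200T)}\le1/24$. In every round the learner has seen fewer than $T$ samples, so $\mathbb EW\ge0.45$. By (3), the expected regret is $\Omega(\gamma T)=\Omega(\sqrt{KmT})$. ∎
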